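\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ra}{\rho_{\mathrm{Adv}}}
\newcommand{\Ga}{G_{\mathrm{Adv}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{coding}[theorem]{Code Construction}
\newtheorem{codingmod}[theorem]{Code Modification}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofsketch}{\proof[Proof sketch]}{\endproof}

\begin{document}
\title{The Cost of Keyless Authentication for AWGN Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work bounds the number of message nats that must be given up to authenticate a transmission over an additive white Gaussian noise channel without a key. The adversary knows the message, observes the transmission non-causally through Gaussian noise, and has unlimited power. Graves, Beemer, Kliewer, Kosut, and Yu showed that the cost is $o(n)$ at block length $n$. It is shown here that a false authentication probability of $e^{-\lambda}$ costs $\Theta(\lambda)$ nats whenever $\lambda$ is at least a positive power of $n$, and that a polynomially small probability costs at most $e^{O(\sqrt{\log n})}$ nats. In particular, the non-adversarial second-order rate is achievable if and only if $\lambda=o(\sqrt n)$. If the adversary's noise variance is allowed to vanish with $n$, the authenticated capacity equals the non-adversarial capacity when that variance is $\omega(n^{-1/2})$, and is zero otherwise. Finally, the false authentication exponent is determined at every positive rate below capacity and every adversary noise level, up to a factor that depends only on the signal-to-noise ratio. The main tool is a short tag made of private Gaussian noise and a message-dependent multilinear function of that noise.
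\end{abstract}

\section{Introduction}

A decoder that authenticates must recover the message when the channel is left alone, and must refuse a false message when an adversary interferes. If the encoder and decoder share no secret, this protection has to come from the channel, and it uses resources that could have carried data. This work asks how much data is lost.

We use the model of Graves, Beemer, Kliewer, Kosut, and Yu~\cite{gbkky}. The decoder receives the sum of the encoder's signal, the adversary's signal, and \emph{additive white Gaussian noise} (AWGN). The adversary knows the message and sees a noisy copy of the whole transmission before acting, and that copy may be far cleaner than the decoder's. The main theorem of~\cite{gbkky} is that the authenticated capacity equals the ordinary capacity $C$ whenever the adversary's noise variance $\ra$ is positive. The proof spreads artificial noise of variance about $\rho_\Delta$ over the block, and obtains a false authentication probability $e^{-\lambda}$ with $\lambda$ of order $n\rho_\Delta^2$. It therefore gives up at least order $\sqrt{n\lambda}$ nats. This is too much to retain the second-order term of ordinary channel coding~\cite{hayashi,ppv}. It also makes the exponent at best quadratic in the gap to capacity, whereas a secret key permits a linear trade-off~\cite[Section~IV-C]{gbkky}. To our knowledge, these have remained the best bounds for this model.

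Most other work on keyless authentication concerns finite alphabets. Capacity was studied by Graves et al.~\cite{gys} and by Kosut and Kliewer~\cite{kk}. Tu and Lai~\cite{tulai} studied exponents for an adversary who does not transmit simultaneously with the encoder. Closest to our approach are Bakshi and Kosut~\cite{bk} and Bakshi et al.~\cite{myopic}, whose adversary has a noisy observation but is not handed the message. They append to an ordinary code a \emph{tag} that verifies a candidate message. As in identification~\cite{ad}, the number of candidates can be doubly exponential in the tag length. Against a causal adversary, Bakshi et al.~\cite{causal} obtain tags of length $O(\log n)$ by sending an identification codeword through a short authenticated code.

We borrow the idea of appending a tag, but the last recipe is not secure in our model. An adversary with the better channel can decode the short codeword, leave it untouched, and substitute another message for which it is valid. The tag must hold up against a false message chosen \emph{after} the tag has been observed. With such a tag and matching attacks, we establish the following, for unit decoder noise:
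\begin{itemize}
\item the cost of authentication lies between $\lambda/8-O(\log n)$ and $K^d(\lambda+n^{1/(d+1)})$ nats for every integer $d\ge1$, where $K$ is a constant (Theorem~\ref{thm:cost});
\item the ordinary second-order rate is retained exactly when $\lambda=o(\sqrt n)$ (Corollary~\ref{cor:disp});
\item if $\ra$ varies with $n$, the capacity is $C$ when $\sqrt n\,\ra\to\infty$ and zero otherwise (Theorem~\ref{thm:threshold});
\item the best exponent at rate $R$ is of order $\gamma\min(C-R,\gamma)$, where $\gamma=\min(1,\ra)$ (Theorem~\ref{thm:exp}).
\end{itemize}

To see how the tag works, assign a $b\times b$ matrix $A_m$ to each message $m$. The encoder draws a private Gaussian vector $T$ and sends $(A_mT,T)$, a point on the graph of $A_m$. To move this point onto the graph of $A_{m'}$, the adversary needs to know $(A_{m'}-A_m)T$, and a noisy observation does not reveal it. The decoder never needs to learn $T$. It only estimates how far the point is from the graph. A matrix has $b^2$ entries, so $2b$ symbols protect about $b^2$ nats. With a $d$-linear map in place of the matrix, $(d+1)b$ symbols protect about $b^{d+1}$ nats.

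The use of noise that the adversary cannot cancel comes from~\cite{gys,gbkky}. Detecting additive tampering through a message-dependent polynomial of private randomness is the idea behind the algebraic manipulation detection codes of Cramer et al.~\cite{amd}. Leakage-resilient versions of those codes exist~\cite{lin,aggarwal}, but their decoder reads the tampered word exactly, while ours may see less of it than the adversary does.

Section~\ref{sec:model} gives the model. Section~\ref{sec:results} states the results, whose full proofs are in the appendices. Section~\ref{sec:disc} describes what remains open, and Section~\ref{sec:con} concludes.

\section{Model and notation}\label{sec:model}

\subsection{Notation}

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. The symbols $G$ and $G'$ denote standard Gaussian vectors, independent of all else, whose dimension is clear from context. Their density is $\phi$, and $\Phi$ is the standard normal distribution function. Relative entropy is $\D(\cdot\|\cdot)$ and mutual information is $I(\cdot\,;\cdot)$.

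A $d$-linear map $A:(\R^b)^d\to\R^b$ is identified with its array of $b^{d+1}$ coefficients. The Euclidean norm of this array is $\|A\|_F$, and $\|A\|_\op$ is the maximum of $\|A(u_1,\dots,u_d)\|$ over unit vectors. The letter $K$ denotes a constant that may change from line to line. It may depend on the fixed channel and code parameters, but never on $n$, $\lambda$, or $d$.

\subsection{Model}

The message $M$ is uniform on a finite set $\mc M$. The encoder sends $X(M)\in\R^n$, which may depend on private randomness. The adversary and the decoder observe, respectively,
\[
V=X(M)+\Ga,\qquad Y=X(M)+Z(V,M)+G .
\]
Here $\Ga$ is independent white Gaussian noise of variance $\ra$, and the attack $Z$ is any measurable function. The decoder outputs $\hat m(Y)\in\mc M\cup\{!\}$, where $!$ means rejection. The decoder's noise variance has been scaled to one. For a general variance $\rho_{\mathrm{Dec}}$, divide the power $\rho$ and $\ra$ by $\rho_{\mathrm{Dec}}$. We write
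\[
C(\rho)=\tfrac12\log(1+\rho),\qquad \sigma^2(\rho)=\frac{\rho(\rho+2)}{2(1+\rho)^2},
\]
and abbreviate these to $C$ and $\sigma^2$ at the given power $\rho>0$.

\subsection{Operational Parameters}

\begin{define}\textbf{(Code parameters)}
A code $(X,\hat m)$ has \emph{rate} $\frac1n\log|\mc M|$ and \emph{expected power} $\max_m\frac1n\E\|X(m)\|^2$. It has \emph{peak power} at most $\rho$ if $\|X(m)\|^2\le n\rho$ always. Its \emph{error probability} is $\Pr(\hat m(X(M)+G)\ne M)$. Its \emph{false authentication probability} is
\[
\alpha=\max_m\sup_Z\ \Pr\big(\hat m(X(m)+Z(V,m)+G)\notin\{m,!\}\big).
\]
\end{define}
A randomized attack is an average of deterministic ones, so it also succeeds with probability at most $\alpha$.

\begin{define}\textbf{(Capacity and exponent)}
A sequence of codes, one for each $n$, is \emph{$R$-admissible} if the upper limit of its expected power is at most $\rho$, the lower limit of its rate is at least $R$, and its error probability tends to zero. The \emph{authenticated capacity}~\cite{gbkky} is the supremum of the $R$ for which some $R$-admissible sequence has $\alpha_n\to0$. The \emph{false authentication exponent} $E(R)$ is the supremum of $\liminf_n-\frac1n\log\alpha_n$ over $R$-admissible sequences.
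\end{define}

\begin{define}\textbf{(Cost of authentication)}
Fix $\varepsilon\in(0,1)$. Let $M^*(n,\lambda)$ be the largest size of a code of length $n$ with peak power at most $\rho$, error probability at most $\varepsilon$, and $\alpha\le e^{-\lambda}$. The \emph{cost} $\Delta(n,\lambda)$ is defined by
\[
\log M^*(n,\lambda)=nC+\sqrt n\,\sigma\,\Phi^{-1}(\varepsilon)-\Delta(n,\lambda).
\]
\end{define}
\begin{remark}
The case $\lambda=0$ is ordinary channel coding, for which $|\Delta(n,0)|=O(\log n)$~\cite{ppv}. Peak power is the usual constraint for expansions at a fixed $\varepsilon$.
\end{remark}

\section{Results}\label{sec:results}

We first define the tags we need and show that appending one authenticates any deterministic code. We then construct short tags and derive the limits that follow from them.

\begin{define}\label{def:tag}
A \emph{$(k,\omega,\beta)$-tag} for $\mc M$ consists of random vectors $U(m)\in\R^k$ with $\|U(m)\|^2\le k\omega$ and Borel sets $\mc A_m\subseteq\R^k$ such that, for every $m\in\mc M$,
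\begin{equation}\label{eq:tag}
\Pr(U(m)+G\notin\mc A_m)\le\beta\qquad\text{and}\qquad \E\,s_m(V)\le\beta ,
\end{equation}
where $V=U(m)+\Ga$ and
\[
s_m(v)=\sup_{m'\ne m,\ z\in\R^k}\Pr\big(U(m)+z+G\in\mc A_{m'}\,\big|\,V=v\big).
\]
\end{define}
The last probability is continuous in $z$, so the supremum may be taken over a countable set. Hence $\E\,s_m(V)$ is the supremum of the probability of acceptance over all measurable choices $m'(V)\ne m$ and $z(V)$.

\begin{codingmod}\label{mod:append}
Take a deterministic code $(x,\hat m)$ that never rejects, and a tag for its message set. The new encoder sends $(x(m),U(m))$. On receiving $(Y_1,Y_2)$, the new decoder outputs $\hat m(Y_1)$ if $Y_2\in\mc A_{\hat m(Y_1)}$, and outputs $!$ otherwise.
\end{codingmod}

\begin{lemma}\label{lem:append}
Suppose the code has peak power at most $\rho$ and the tag is a $(k,\rho,\beta)$-tag. Then Code Modification~\ref{mod:append} adds $k$ symbols, keeps the peak power at most $\rho$, adds at most $\beta$ to the error probability, and gives $\alpha\le\beta$.
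\end{lemma}
\begin{IEEEproof}
The power bound is immediate, and the error bound is a union bound. For the last claim, fix $m$ and an attack. Condition on the adversary's observation $(V_1,V_2)$ and on the decoder's noise in the first block. This fixes $\hat m(Y_1)$ and the attack on the second block. The conditional law of $U(m)$ and the remaining noise depends only on $V_2$. So a false message is accepted with conditional probability at most $s_m(V_2)$.
\end{IEEEproof}

No messages are discarded, so the decimation step of~\cite{gbkky} is not needed here. We now construct the tag.

\begin{coding}\label{cc:tag}
Let $b,d\ge1$ be integers, let $0<p\le1$, and let $|\mc M|\le\frac12\exp(b^{d+1}/8)$. Choose $d$-linear maps $A_m:(\R^b)^d\to\R^b$ with
\begin{equation}\label{eq:family}
\|A_m\|_\op\le8d\sqrt b,\qquad \|A_m-A_{m'}\|_F^2\ge b^{d+1}\quad(m\ne m').
\end{equation}
These exist by Lemma~\ref{lem:family}. For $y=(y_0,\dots,y_d)\in(\R^b)^{d+1}$, put
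\[
f_m=2^{-10d}b^{-d/2}A_m,\qquad F_m(y)=y_0-f_m(y_1,\dots,y_d),\qquad \eta=(2^{-25}p)^d .
\]

\emph{Encoder.} Draw $T=(T_1,\dots,T_d)\in(\R^b)^d$ with independent $N(0,p/4)$ coordinates. If $\|T_i\|^2\le pb$ for all $i$, send $U(m)=(f_m(T),T_1,\dots,T_d)$. Otherwise send $U(m)=0$.

\emph{Detector.} Given $y$, draw $G'$ and set $Y^\pm=y\pm G'$. The \emph{randomized test} for $m$ passes if
\begin{equation}\label{eq:test}
\max_{0\le i\le d}\max\big(\|Y_i^+\|,\|Y_i^-\|\big)\le4\sqrt b\qquad\text{and}\qquad \ip{F_m(Y^+)}{F_m(Y^-)}\le\eta b/2 .
\end{equation}
Let $\mc A_m$ be the set of $y$ for which this test passes with probability at least $1/2$.
\end{coding}

Adding and subtracting $G'$ is a standard way to split one Gaussian observation into two independent ones (see, e.g.,~\cite{fission}). If $y=x+G$, the inner product in~\eqref{eq:test} has mean exactly $\|F_m(x)\|^2$, whatever $x$ is. The adversary must therefore bring $x$ close to the graph of $f_m$.

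\begin{theorem}\label{thm:tag}
For every $\ra\ge p$, Code Construction~\ref{cc:tag} gives a $((d+1)b,\,p,\,\beta)$-tag with
\[
\beta=16(d+1)e^{-\theta b},\qquad\theta=(2^{-32}p)^{2d}.
\]
\end{theorem}
\begin{proofsketch}
See Appendix~\ref{app:tag} for the proof. After any shift, the top-degree part of $F_{m'}$, as a function of $T$, is $f_m-f_{m'}$. Anderson's inequality disposes of the lower-degree terms, which are the only ones the shift affects. The top-degree part is large by~\eqref{eq:family}. The block $f_m(T)$ is sent at such low power that observing it does not change this conclusion.
\end{proofsketch}

If the adversary's channel is noisier than the decoder's, a random tag in the spirit of wiretap coding is shorter still.

\begin{theorem}\label{thm:logtag}
If $\ra>1$, there is a $c>0$ such that, for all large $k$, every $\mc M$ with $\log|\mc M|\le e^{ck}$ has a $(k,\rho,e^{-ck})$-tag.
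\end{theorem}
This is proved in Appendix~\ref{app:logtag}. We can now state the main result.

\begin{theorem}\label{thm:cost}
Fix $\rho>0$, $\ra>0$, and $\varepsilon\in(0,1)$. There is a constant $K$ such that for all large $n$, all $\lambda\in[0,nC]$, and all integers $d\ge1$,
\[
\frac\lambda8-K\log n\ \le\ \Delta(n,\lambda)\ \le\ K^d\big(\lambda+n^{1/(d+1)}\big).
\]
If $\ra>1$, then also $\Delta(n,\lambda)\le K(\lambda+\log n)$.
\end{theorem}

\begin{cor}\label{cor:disp}
For every $\ra>0$:
\begin{enumerate}
\item $\log M^*(n,\lambda_n)=nC+\sqrt n\,\sigma\Phi^{-1}(\varepsilon)+o(\sqrt n)$ if and only if $\lambda_n=o(\sqrt n)$;
\item if $n^\delta\le\lambda_n\le nC$ for a fixed $\delta>0$, then $\Delta(n,\lambda_n)=\Theta(\lambda_n)$;
\item if $\lambda_n\le e^{\sqrt{\log n}}$, then $|\Delta(n,\lambda_n)|\le e^{O(\sqrt{\log n})}$.
\end{enumerate}
\end{cor}
\begin{proofsketch}
See Appendix~\ref{app:cost} for the proofs. The upper bounds come from appending a tag to a good ordinary code. The lower bound uses an adversary who ignores $V$ and guesses the encoder's output. To defeat this guess, the encoder's output must be spread out for each message, and the spread takes up room that other messages could have used.
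\end{proofsketch}

\begin{remark}
The second-order rate can be attained without knowing $\ra$. For $\lambda_n=o(\sqrt n)$, take $d=2$ and let $p=p_n\to0$ so slowly that $p_n^{-4}(\lambda_n+\log n)=o(\sqrt n)$. The tag then has length $o(\sqrt n)$, and for each fixed $\ra>0$ Theorem~\ref{thm:tag} applies to it once $n$ is large.
\end{remark}

The capacity found in~\cite{gbkky} jumps from $0$ to $C$ at $\ra=0$. The next theorem gives the exact scale of this jump. It is proved in Appendix~\ref{app:threshold}.

\begin{theorem}\label{thm:threshold}
Let the adversary's noise variance at block length $n$ be $a_n\ge0$. The authenticated capacity is $C$ if $\sqrt n\,a_n\to\infty$, and is $0$ otherwise.
\end{theorem}

Finally, for exponentially small $\alpha$ the dependence on the adversary's noise can be determined as well.

\begin{theorem}\label{thm:exp}
There are constants $c_\rho,K_\rho>0$, depending only on $\rho$, such that for all $\ra>0$ and $0<R<C$,
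\[
c_\rho\,\gamma\min(C-R,\gamma)\ \le\ E(R)\ \le\ K_\rho\,\gamma\min(C-R,\gamma),\qquad\gamma=\min(1,\ra).
\]
\end{theorem}
\begin{proofsketch}
See Appendix~\ref{app:exp} for the proof. For small $\ra$ the tag is long but weak, so we superimpose it on the codeword instead of appending it. The matching attack subtracts the conditional mean of the transmission. The residual is sub-Gaussian at scale $\sqrt{\ra}$, and its energy is limited by the gap to capacity.
\end{proofsketch}

\section{Discussion \& Future Directions}\label{sec:disc}

\subsection{The remaining gap}
Theorem~\ref{thm:cost} determines the cost up to a constant factor and an $O(\log n)$ term, except when $\ra\le1$ and $\lambda=n^{o(1)}$. In that case we have not determined its order. In particular, for fixed $\alpha$ we do not know whether $e^{O(\sqrt{\log n})}$ can be lowered to $O(\log n)$. The leading constants in Theorems~\ref{thm:cost} and~\ref{thm:exp} are also open.

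\subsection{Practical implementation}
Given $A_m$, the encoder and the randomized test only evaluate a multilinear map, and the original code is used as a black box. However, the family~\eqref{eq:family} is obtained by a greedy existence argument, and our numerical constants are far from practical. An explicit family with good constants would be useful.

\subsection{Comparison with secret key-based authentication}
The linear trade-off between rate loss and exponent was identified in~\cite{gbkky} as an advantage of a secret key over the keyless scheme given there. By Theorem~\ref{thm:exp}, the trade-off near capacity is linear without a key as well. The price of having no key appears in the slope, which is of order $\ra$ when $\ra$ is small.

\section{Conclusion}\label{sec:con}
Keyless authentication over an AWGN channel preserves both the capacity and the second-order rate, for any fixed positive noise at the adversary. Once $\log(1/\alpha)$ is at least a power of the block length, the cost is proportional to $\log(1/\alpha)$. Capacity survives as long as the adversary's noise variance is of larger order than $n^{-1/2}$, and no further.

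\appendices

\section{Standard facts and shared lemmas}

Let $G$ be standard Gaussian in $\R^b$, and let $\Gamma$ be a matrix with $b$ columns.
\begin{itemize}
\item[(F1)] By Gaussian concentration, $\Pr(\|G\|>2\sqrt b)\le e^{-b/2}$.
\item[(F2)] For $a_i\ge0$, not all zero, $\Pr(\sum_ia_i(G_i^2-1)\le-2\|a\|\sqrt t)\le e^{-t}$~\cite[Lemma~1]{lm}. Taking the $a_i$ to be the squared singular values of $\Gamma\ne0$ gives
\[
\Pr\big(\|\Gamma G\|\le\tfrac12\|\Gamma\|_F\big)\le\exp\big(-\|\Gamma\|_F^2/(8\|\Gamma\|_\op^2)\big).
\]
\item[(F3)] For all $h$ and $r$, $\Pr(\|\Gamma G+h\|\le r)\le\Pr(\|\Gamma G\|\le r)$~\cite{anderson}.
\item[(F4)] A subset of a ball of radius $r$ in $\R^b$ contains an $\epsilon$-net with at most $(1+2r/\epsilon)^b$ points.
\item[(F5)] By Cauchy--Schwarz, $P(\mc E)^2\le Q(\mc E)\,\E_Q[1_{\mc E}(dP/dQ)^2]$. If $P$ and $Q$ are Gaussian with covariance $aI$ and their means differ by $h$, then $\E_Q(dP/dQ)^2=e^{\|h\|^2/a}$.
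\end{itemize}

For $\omega>0$, let $q_\omega$ be the $N(0,(1+\omega)I)$ density on $\R^n$, and let $\imath_\omega(x;y)=\log(\phi(y-x)/q_\omega(y))$. The first lemma is standard (cf.~\cite{ppv}).

\begin{lemma}\label{lem:sphere}
(a) If $\|x\|^2=n\omega$, then $\imath_\omega(x;x+G)$ is distributed as a sum of $n$ i.i.d.\ variables. Their law depends only on $\omega$, and has mean $C(\omega)$, variance $\sigma^2(\omega)$, and a finite moment generating function near zero.

(b) If $X$ is uniform on the sphere $\|x\|^2=n\omega$, then $\Pr(\imath_\omega(X;y)\ge t)\le K\sqrt n\,e^{-t}$ for all $y$ and $t$.
\end{lemma}
\begin{IEEEproof}
For (a), rotate $x$ to $(\sqrt\omega,\dots,\sqrt\omega)$. The $i$-th summand is then
\[
C(\omega)+\frac{2\sqrt\omega\,G_i+\omega(1-G_i^2)}{2(1+\omega)} .
\]
For (b), let $\Theta$ be a uniform unit vector and $\psi(r)=\E\,\phi(y-r\Theta)$. The function $e^{r^2/2}\psi(r)=\phi(y)\,\E\cosh(r\ip y\Theta)$ is nondecreasing for $r\ge0$. Therefore
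\[
q_\omega(y)=\E\,\psi(\sqrt\omega\|G\|)\ge e^{-1/2}\psi(\sqrt{n\omega})\Pr\big(n\le\|G\|^2\le n+1/\omega\big).
\]
The last probability is at least $1/(K\sqrt n)$, by Stirling's formula applied to the chi-square density. So $\E\,e^{\imath_\omega(X;y)}\le K\sqrt n$, and Markov's inequality gives (b).
\end{IEEEproof}

The second lemma bounds all shifts at once by concentration and a net, following the approach used for decimation in~\cite{gbkky}.

\begin{lemma}\label{lem:regions}
Let $r\ge1$ and $0<\kappa\le1$. Let $\nu$ be the law of $W+G$ in $\R^n$, where $\|W\|\le r$. For each $j\in\{1,\dots,J\}$, let $(\mc D_{j,i})_i$ be finitely many independent random subsets of the centered ball of radius $r$. Suppose that $\sum_i\Pr(y\in\mc D_{j,i})\le\kappa$ for all $j,y$, and that always $\nu(\mc D_{j,i}-z)\le\kappa$ for all $j,i,z$. Then
\[
\E\max_j\sup_z\ \nu\Big(\bigcup_i\mc D_{j,i}-z\Big)\le\kappa\Big(3+\log J+n\log\frac{7r\sqrt n}{\kappa^2}\Big).
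\]
\end{lemma}
\begin{IEEEproof}
If $\|z\|>2r+\sqrt{n/\kappa}$, the measure in question is at most $\Pr(\|G\|^2>n/\kappa)\le\kappa$. The measure is $1$-Lipschitz in $z$, since $G+z$ and $G+z'$ are within $\|z-z'\|$ in total variation. By (F4), the remaining $z$ have a $\kappa$-net $\mc N$ with $|\mc N|\le(7r\sqrt n/\kappa^2)^n$. The left side is thus at most $\kappa+\E\max_{j,\,z\in\mc N}\xi_{j,z}$, where $\xi_{j,z}=\sum_i\nu(\mc D_{j,i}-z)$.

The summands of $\xi_{j,z}$ are independent and lie in $[0,\kappa]$, and $\E\,\xi_{j,z}\le\kappa$ by Fubini's theorem. Since $e^t\le1+2t$ on $[0,1]$, we get $\E\,e^{\xi_{j,z}/\kappa}\le e^2$. Jensen's inequality now gives $\E\max\xi_{j,z}\le\kappa\log(J|\mc N|e^2)$.
\end{IEEEproof}

\section{Theorem~\ref{thm:tag}}\label{app:tag}

Three lemmas come first. They give the family of maps, a lower bound on the difference of two maps at a random point, and the accuracy of the test.

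\begin{lemma}\label{lem:family}
There are at least $\frac12\exp(b^{d+1}/8)$ maps satisfying~\eqref{eq:family}.
\end{lemma}
\begin{IEEEproof}
Let $A$ have $N=b^{d+1}$ independent uniform $\pm1$ coefficients. Let $\mc N$ be a $\frac1{2d+2}$-net of the unit sphere of $\R^b$ with $|\mc N|\le(4d+5)^b$. Replacing one argument at a time by a net point shows that
\[
\|A\|_\op\le2\max_{u_0,\dots,u_d\in\mc N}\ip{u_0}{A(u_1,\dots,u_d)} .
\]
Each inner product is a sum of random signs whose weights have unit Euclidean norm. By Hoeffding's inequality,
\[
\Pr(\|A\|_\op>8d\sqrt b)\le(4d+5)^{(d+1)b}e^{-8d^2b}\le\tfrac12 .
\]
So at least $2^{N-1}$ sign arrays meet the first condition. A Hamming ball of radius $N/4$ contains at most $2^Ne^{-N/8}$ arrays. Greedy selection therefore finds at least $\frac12e^{N/8}$ arrays that meet the first condition and pairwise differ in at least $N/4$ places. Each such place contributes $4$ to $\|A_m-A_{m'}\|_F^2$.
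\end{IEEEproof}

\begin{lemma}\label{lem:small}
Let $B=A_m-A_{m'}$ with $m\ne m'$, and let $W_1,\dots,W_d$ be independent standard Gaussian vectors in $\R^b$. Then
\[
\Pr\big(\|B(W_1,\dots,W_d)\|\le2^{-d}b^{(d+1)/2}\big)\le2d\exp(-2^{-13d}b).
\]
\end{lemma}
\begin{IEEEproof}
Let $B_j=b^{-j/2}B(W_1,\dots,W_j,\cdot,\dots,\cdot)$, so that $B_0=B$ and $B_d$ is a vector. Call step $j$ good if
\[
\|W_j\|\le2\sqrt b\qquad\text{and}\qquad\|B_j\|_F>\|B_{j-1}\|_F/(2\sqrt b).
\]
Condition on $W_1,\dots,W_{j-1}$, and suppose these steps were good. By~\eqref{eq:family},
\[
\|B_{j-1}\|_F^2\ge4^{1-j}b^{d+2-j},\qquad\|B_{j-1}\|_\op\le2^{j-1}\cdot16d\sqrt b .
\]
Let $\Gamma$ be the linear map that sends $w$ to the array $B_{j-1}(w,\cdot,\dots,\cdot)$, so that $\|B_j\|_F=\|\Gamma W_j\|/\sqrt b$. We have $\|\Gamma\|_F=\|B_{j-1}\|_F$. Summing over basis vectors in the last $d-j$ arguments gives $\|\Gamma\|_\op^2\le b^{d-j}\|B_{j-1}\|_\op^2$. Hence
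\[
\frac{\|\Gamma\|_F^2}{8\|\Gamma\|_\op^2}\ge\frac{b}{8\cdot16^{j+1}d^2}\ge2^{-13d}b .
\]
By (F1) and (F2), step $j$ fails with conditional probability at most $2\exp(-2^{-13d}b)$. If all $d$ steps are good, then $\|B_d\|>2^{-d}\sqrt b$, as required.
\end{IEEEproof}

Since $8d\le2^{3d}$, condition~\eqref{eq:family} implies
\begin{equation}\label{eq:fbound}
\|f_m(y_1,\dots,y_d)\|\le2^{-7d}\sqrt b\,\prod_{i=1}^d\frac{\|y_i\|}{\sqrt b}.
\end{equation}

\begin{lemma}\label{lem:test}
Fix $x=(x_0,\dots,x_d)$, and apply the randomized test for $m$ to $x+G$.

(a) If $F_m(x)=0$ and all $\|x_i\|\le\sqrt b$, the test fails with probability at most $6(d+1)e^{-\theta b}$.

(b) If $\|F_m(x)\|^2\ge\eta b$, the test passes with probability at most $4(d+1)e^{-\theta b}$.
\end{lemma}
\begin{IEEEproof}
Write $Y^\pm=x+N^\pm$, where $N^\pm=G\pm G'$ are independent $N(0,2I)$ vectors. By (F1),
\begin{equation}\label{eq:N}
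\Pr(\|N_i^\pm\|>3\sqrt b)\le e^{-b/2}\le e^{-\theta b}.
\end{equation}
Let $\mc B$ be the event that the first condition in~\eqref{eq:test} holds, and let $S$ be the inner product in the second. We claim that if all $\|x_i\|\le7\sqrt b$, then
\begin{equation}\label{eq:conc}
\Pr\Big(\mc B\cap\big\{\,|S-\|F_m(x)\|^2|\ge\eta b/2\,\big\}\Big)\le4(d+1)e^{-\theta b}.
\end{equation}
Telescoping gives $F_m(Y^\pm)-F_m(x)=\sum_{i=0}^dL_i^\pm N_i^\pm$, where $L_0^\pm=I$ and
\[
L_i^\pm=-f_m(Y_1^\pm,\dots,Y_{i-1}^\pm,\,\cdot\,,x_{i+1},\dots,x_d)\qquad(1\le i\le d).
\]
Therefore
\[
S-\|F_m(x)\|^2=\sum_{i=0}^d\ip{L_i^+N_i^+}{F_m(Y^-)}+\sum_{i=0}^d\ip{L_i^-N_i^-}{F_m(x)} .
\]
Each of these $2(d+1)$ terms has the form $\ip{N_i^\pm}{\xi}$, with $\xi$ independent of that $N_i^\pm$. On $\mc B$, inequality~\eqref{eq:fbound} shows that $\|L_i^\pm\|_\op\le1$ and that $F_m(Y^-)$ and $F_m(x)$ have norm at most $8\sqrt b$. So $\|\xi\|\le8\sqrt b$ on $\mc B$. Conditioning on $\xi$ gives
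\[
\Pr\Big(\|\xi\|\le8\sqrt b,\ |\ip{N_i^\pm}\xi|\ge\frac{\eta b}{4(d+1)}\Big)\le2\exp\Big(-\frac{\eta^2b}{2^{12}(d+1)^2}\Big)\le2e^{-\theta b},
\]
where we used $2^{12}(d+1)^2\le2^{14d}$. A union bound proves~\eqref{eq:conc}.

In case (a), $\Pr(\mc B^c)\le2(d+1)e^{-\theta b}$ by~\eqref{eq:N}, and~\eqref{eq:conc} covers the rest. In case (b), if some $\|x_i\|>7\sqrt b$, then $\Pr(\mc B)\le e^{-\theta b}$ by~\eqref{eq:N}. Otherwise~\eqref{eq:conc} applies.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:tag}}
\begin{IEEEproof}
Let $\mc G$ be the event that $\|T_i\|^2\le pb$ for all $i$. By (F1), $\Pr(\mc G^c)\le de^{-b/2}$. By Markov's inequality, replacing the randomized test by the set $\mc A_m$ at most doubles the probability of passing, and at most doubles the probability of failing. So it suffices to bound both kinds of error of the randomized test by $8(d+1)e^{-\theta b}$.

\emph{(Power)} On $\mc G$, inequality~\eqref{eq:fbound} gives
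\begin{equation}\label{eq:leak}
\|f_m(T)\|^2\le2^{-14d}pb .
\end{equation}
Thus every block of $U(m)$ has squared norm at most $pb$.

\emph{(Rejection of the true message)} On $\mc G$ we have $F_m(U(m))=0$. By Lemma~\ref{lem:test}(a), the test fails with probability at most $(d+6(d+1))e^{-\theta b}$.

\emph{(Acceptance of a false message)} Fix $m$ and measurable choices $m'(v)\ne m$ and $z(v)$. Let $\tilde U=(f_m(T),T)$ and $\tilde V=\tilde U+\Ga$. These equal $U(m)$ and $V$ on $\mc G$. Define
\[
\mc E=\big\{\|F_{m'(\tilde V)}(\tilde U+z(\tilde V))\|^2<\eta b\big\}.
\]
Let $P$ be the law of $(T,\tilde V)$. Let $Q$ be the law obtained by replacing the block $\tilde V_0$ with independent $N(0,\ra I)$ noise.

Under $Q$, condition on $\tilde V$. This fixes $m'$ and $z$. Also $T_i=\mu_i+\sqrt\tau\,W_i$, where the $\mu_i$ are fixed, the $W_i$ are independent standard Gaussian vectors, and
\[
\tau=\frac{(p/4)\ra}{p/4+\ra}\ge\frac p5 .
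\]
The vector
\[
F_{m'}(\tilde U+z)=f_m(T)+z_0-f_{m'}(T_1+z_1,\dots,T_d+z_d)
\]
is affine in each $W_i$. For $i=1,\dots,d$ in turn, condition on the other $W_j$ and use (F3) to delete all terms that do not involve $W_i$. No step decreases the probability of lying in a centered ball. What remains is
\[
\tau^{d/2}\,2^{-10d}\,b^{-d/2}\,(A_m-A_{m'})(W_1,\dots,W_d).
\]
Since $\tau^d2^{-22d}\ge\eta$, Lemma~\ref{lem:small} gives $Q(\mc E)\le2d\exp(-2^{-13d}b)$.

By~\eqref{eq:leak} and $p\le\ra$, we have $\E_Q[(dP/dQ)^2\mid T]\le\exp(2^{-14d}b)$ on $\mc G$. Then (F5) gives
\[
P(\mc G\cap\mc E)\le\sqrt{2d}\,\exp(-2^{-15d}b)\le\sqrt{2d}\,e^{-\theta b}.
\]
The decoder's noise is independent of $(T,\tilde V)$, so Lemma~\ref{lem:test}(b) applies to the test for $m'$ on $\mc G\setminus\mc E$. In total, that test passes with probability at most $(d+\sqrt{2d}+4(d+1))e^{-\theta b}\le8(d+1)e^{-\theta b}$.
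\end{IEEEproof}

\section{Theorem~\ref{thm:logtag}}\label{app:logtag}
\begin{IEEEproof}
Throughout, $k$ is large. Fix rates with $C(\rho/\ra)<R_1<R_2<R_3<C$, and put $N=\lceil e^{kR_2}\rceil$. Start with $2|\mc M|$ candidate messages. For each candidate $m$, independently draw points $x_{m,1},\dots,x_{m,N}$ uniformly on the sphere $\|x\|^2=k\rho$. Let $U(m)$ be uniform on these points.

For $\delta<\rho/4$, two given points lie within $2\sqrt{\delta k}$ of each other with probability at most $(4\delta/\rho)^{(k-1)/2}$. Fix $\delta\in(0,1)$ so small that, for any given $m$, with probability at least $1-e^{-k}$ its points are pairwise farther apart than this. Define
\[
\mc D(x)=\{y:\imath_\rho(x;y)\ge kR_3,\ \|y-x\|^2\le k(1+\delta/2)\},\qquad\mc A_m=\bigcup_i\mc D(x_{m,i}).
\]
By Lemma~\ref{lem:sphere}(a) and Chernoff's bound, $\Pr(U(m)+G\notin\mc A_m)\le e^{-c_1k}$ for some $c_1>0$ and every choice of points.

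For the second condition in~\eqref{eq:tag}, put
\[
h_m(v)=\sup_w\ \Pr\big(\|U(m)+G-w\|^2\le k(1+\delta/2)\,\big|\,V=v\big).
\]
If the points of $m$ are separated as above, at most one of them is within $\sqrt{\delta k}$ of $w$. If $\|u\|^2\ge\delta k$, then $\|u+G\|^2\le k(1+\delta/2)$ forces $\|G\|^2\le k(1-\delta/4)$ or $\ip uG\le-\|u\|^2/8$. Both events have exponentially small probability. Hence $h_m(v)$ exceeds $\max_i\Pr(U(m)=x_{m,i}\mid V=v)$ by at most an exponentially small amount.

The mean of this maximum is the success probability of the best decoder for $N$ codewords over the adversary's channel. Split according to whether that channel's information density exceeds $kR_1$. By Lemma~\ref{lem:sphere}(a) with $\omega=\rho/\ra$, it does so with exponentially small probability. The other case contributes at most $e^{kR_1}/N$. So there is a $c_2>0$ such that $\kappa=e^{-c_2k}$ satisfies
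\[
\E\,h_m(V)\le\kappa^2,\qquad NK\sqrt k\,e^{-kR_3}\le\kappa .
\]
Here the expectation includes the random points, and $K$ is the constant of Lemma~\ref{lem:sphere}(b).

With probability at least $1-\kappa$ we have $h_m(V)\le\kappa$. Condition on such a $V$ and on the points of $m$. Lemma~\ref{lem:regions} applies with $r=k$ to the sets $\mc D(x_{m',i})$, with one family for each $m'\ne m$. It gives
\[
\E\,s_m(V)\le\kappa\big(\log|\mc M|+O(k^2)\big).
\]
For $c=\min(c_1,c_2/3)$, this is at most $\frac12e^{-ck}$. By Markov's inequality, for some choice of points at least half the candidates satisfy~\eqref{eq:tag} with $\beta=e^{-ck}$. Keep $|\mc M|$ of them. Deleting candidates cannot increase any $s_m$.
\end{IEEEproof}

\section{Theorem~\ref{thm:cost} and Corollary~\ref{cor:disp}}\label{app:cost}

For a random vector $X$, let $X'$ be an independent copy, and let $p_X$ be the density of $X+G$. Define
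\[
\zeta(X)=\E\,e^{-\|X-X'\|^2/8},\qquad\jmath=\log\frac{\phi(G)}{p_X(X+G)} .
\]
The quantity $-\log\zeta(X)$ is the classical cutoff rate of the input $X$.

\begin{lemma}\label{lem:blind}
(a) For every $X$, $\E\,e^{-\jmath/2}\le\sqrt{\zeta(X)}$.

(b) Suppose a code has $\alpha\le e^{-\lambda}$. Let $m\ne m'$, where $m'$ is decoded correctly with probability at least $\pi>0$ when there is no attack. Then $\zeta(X(m))\le\pi^{-1/4}e^{-\lambda/8}$.
\end{lemma}
\begin{IEEEproof}
We have $\int\sqrt{\phi(y-x)\phi(y-x')}\,dy=e^{-\|x-x'\|^2/8}$. So by Cauchy--Schwarz,
\[
\E\,e^{-\jmath/2}=\int\sqrt{p_X(y)}\;\E\sqrt{\phi(y-X)}\,dy\le\Big(\int\big(\E\sqrt{\phi(y-X)}\big)^2dy\Big)^{1/2}=\sqrt{\zeta(X)} .
\]
For (b), let $X=X(m)$ be sent. The adversary independently draws $X'$ from the law of $X(m)$ and $X''$ from the law of $X(m')$, and sends $X''-X'$. Then $Y=X''+G+(X-X')$. Applying (F5) for each value of $X-X'$, and then Jensen's inequality, gives
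\[
e^{-\lambda}\ge\Pr(\hat m(Y)=m')\ge\pi^2\,\E\,e^{-\|X-X'\|^2}\ge\pi^2\zeta(X)^8 .
\]
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:cost}}
\begin{IEEEproof}
\emph{(Upper bounds)} Suppose there is a $(k,\rho,e^{-\lambda}/n)$-tag for $\lfloor e^{2nC}\rfloor$ messages. We claim that
\begin{equation}\label{eq:costk}
\Delta(n,\lambda)\le K(k+\log n).
\end{equation}
If $k>n/2$, this follows from $M^*\ge1$. Otherwise put $n_1=n-k$ and
\[
t=n_1C+\sqrt{n_1}\,\sigma\Phi^{-1}(\varepsilon)-\log n .
\]
Draw $\lceil e^t/n^2\rceil$ independent codewords uniformly on the sphere of squared radius $n_1\rho$ in $\R^{n_1}$. Decode to any codeword with $\imath_\rho\ge t$, and arbitrarily if there is none.

By Lemma~\ref{lem:sphere} and the Berry--Esseen theorem, the expected error probability is at most
\[
\Phi\Big(\Phi^{-1}(\varepsilon)-\frac{\log n}{\sigma\sqrt{n_1}}\Big)+\frac K{\sqrt n}+\frac{K}{n^{3/2}}\le\varepsilon-\frac1n
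\]
for large $n$, uniformly in $n_1\in[n/2,n]$. Fix a code that meets this bound. It has fewer than $e^{2nC}$ messages, so Lemma~\ref{lem:append} gives $\log M^*(n,\lambda)\ge t-2\log n$. This proves~\eqref{eq:costk}.

Now use Theorem~\ref{thm:tag} with $p=\min(1,\rho,\ra)$ and
\[
b=\Big\lceil\max\Big\{(16nC+8)^{1/(d+1)},\ \theta^{-1}\big(\lambda+\log(16(d+1)n)\big)\Big\}\Big\rceil .
\]
Since $\log n\le(d+1)n^{1/(d+1)}$, the length $k=(d+1)b$ satisfies $k+\log n\le K^d(\lambda+n^{1/(d+1)})$. If $\ra>1$, we may instead use Theorem~\ref{thm:logtag} with $k=\lceil(\lambda+2\log n)/c\rceil$.

\emph{(Lower bound)} Take a code that meets the constraints defining $M^*(n,\lambda)$. Since $\lambda\le nC$, we may assume $|\mc M|\ge4/(1-\varepsilon)$. Then at least two messages are decoded correctly with probability at least $\pi=(1-\varepsilon)/2$. So Lemma~\ref{lem:blind}(b) applies to every $m$.

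Append one coordinate to each transmission so that its squared norm is exactly $(n+1)\rho$, and let the decoder ignore this coordinate. This does not increase any $\zeta(X(m))$. In dimension $n+1$, let $Y=X(M)+G$, and let $p_m$ be the density of $Y$ given $M=m$. Then
\[
\imath_\rho(X(M);Y)=\jmath+\log\frac{p_M(Y)}{q_\rho(Y)},\qquad\jmath=\log\frac{\phi(G)}{p_M(Y)} .
\]
Lemma~\ref{lem:blind} and Markov's inequality give $\Pr(\jmath\le\lambda/8-2\log n)\le\pi^{-1/8}/n$. Because the decoding regions are disjoint,
\[
\Pr\Big(\hat m(Y)=M,\ p_M(Y)\le\frac{|\mc M|}n\,q_\rho(Y)\Big)\le\frac1n\sum_m\int_{\hat m^{-1}(m)}q_\rho(y)\,dy\le\frac1n .
\]
It follows that
\[
1-\varepsilon\le\Pr\big(\imath_\rho(X(M);Y)\ge\log|\mc M|+\lambda/8-3\log n\big)+K/n .
\]
By Lemma~\ref{lem:sphere}(a) and the Berry--Esseen theorem,
\[
\log|\mc M|+\lambda/8-3\log n\le(n+1)C+\sqrt{n+1}\,\sigma\,\Phi^{-1}\big(\varepsilon+K/\sqrt n\big).
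\]
The right side is $nC+\sqrt n\,\sigma\Phi^{-1}(\varepsilon)+O(1)$.
\end{IEEEproof}

\subsection{Proof of Corollary~\ref{cor:disp}}
\begin{IEEEproof}
Apply Theorem~\ref{thm:cost} with $d=2$, $d=\lceil1/\delta\rceil$, and $d=\lceil\sqrt{\log n}\,\rceil$, respectively. In the first part, values $\lambda_n>nC$ are covered because $M^*$ is nonincreasing in $\lambda$.
\end{IEEEproof}

\section{Theorem~\ref{thm:threshold}}\label{app:threshold}
\begin{IEEEproof}
Suppose $\sqrt n\,a_n\to\infty$, and let $p=\min(1,\rho,a_n)$, so that $\sqrt n\,p\to\infty$. Use Theorem~\ref{thm:tag} with $d=1$ and $b=\lceil\sqrt{16nC+8}/p\rceil$. This tag supports $\lfloor e^{2nC}\rfloor$ messages and has length $2b=o(n)$. Also $p^2b\to\infty$, so $\beta\to0$. Appending the tag to ordinary codes of length $n-2b$ achieves every rate below $C$, by Lemma~\ref{lem:append}. The ordinary converse excludes rates above $C$.

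Next take any code with at least two messages and error probability $\varepsilon$, and let the adversary's noise variance be $a\ge0$. Some message $m'$ is decoded correctly with probability at least $1-\varepsilon$. When another message is sent, the adversary draws $X''$ from the law of $X(m')$ and sends $X''-V$. Then $Y=X''+G-\Ga$. For $P=N(0,I)$ and $Q=N(0,(1+a)I)$ on $\R^n$,
\[
\E_Q\Big(\frac{dP}{dQ}\Big)^2=\Big(1+\frac{a^2}{1+2a}\Big)^{n/2}\le e^{na^2/2}.
\]
So (F5) gives
\begin{equation}\label{eq:a2}
\alpha\ge(1-\varepsilon)^2e^{-na^2/2}.
\end{equation}
If $\sqrt n\,a_n\not\to\infty$, then $na_n^2$ is bounded along a subsequence. Along it, $\varepsilon$ and $\alpha$ cannot both vanish, even for two messages.
\end{IEEEproof}

\section{Theorem~\ref{thm:exp}}\label{app:exp}

We use two published results. Talagrand's inequality~\cite{talagrand} says that any random vector $Y$ can be coupled with a standard Gaussian vector $\bar G$ so that $\E\|Y-\bar G\|^2\le2\,\D(Y\|\bar G)$. The identity of Guo, Shamai, and Verd\'u~\cite{gsv} says that if $\E\|X\|^2<\infty$, then
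\begin{equation}\label{eq:immse}
I(X;X+G)=\frac12\int_0^1\E\big\|X-\E[X\mid\sqrt s\,X+G]\big\|^2\,ds .
\end{equation}
The integrand is nonincreasing on $s\ge0$. The first step of the next lemma is a convexity argument of the kind used for the HWI inequality~\cite{ov}.

\begin{lemma}\label{lem:residual}
Let $\E\|X\|^2<\infty$, $a>0$, $V=X+\sqrt a\,G'$, and $H=X-\E[X\mid V]$. Then
\[
\D(G\,\|\,H+G)\le2a\,\E\|H\|^2 .
\]
\end{lemma}
\begin{IEEEproof}
Let $Y=H+G$. Its log-likelihood ratio against the standard Gaussian law is
\[
\ell(y)=\log\E\,e^{\ip Hy-\|H\|^2/2}.
\]
This function is convex, with gradient $g(y)=\E[H\mid Y=y]$. Put $J=\E\|g(Y)\|^2$ and $D_1=\D(Y\|G)=\E\,\ell(Y)$. Both are finite. Take expectations in $\ell(\bar G)\ge\ell(Y)+\ip{g(Y)}{\bar G-Y}$ under Talagrand's coupling. This gives
\[
\D(G\|Y)=-\E\,\ell(\bar G)\le\sqrt{2D_1J}-D_1\le J/2 .
\]

Next, $H=\sqrt a\,(\E[G'\mid V]-G')$. By the Cauchy--Schwarz and Jensen inequalities, $\E\,e^{\ip wH}\le e^{2a\|w\|^2}$ for every $w$. Define
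\[
\psi(h,y)=\frac{\ip{g(y)}h}{4a}-\frac{\|g(y)\|^2}{8a}.
\]
Taking $w=g(y)/(4a)$ shows that $e^\psi$ has mean at most $1$ under the product of the laws of $H$ and $Y$. The variational formula for relative entropy then gives $I(H;Y)\ge\E\,\psi(H,Y)=J/(8a)$. Since $I(H;Y)\le\frac12\E\|H\|^2$, we get $J\le4a\,\E\|H\|^2$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:exp}}
\begin{IEEEproof}
Write $\delta=C-R$, and note that $\delta<C\le\rho/2$.

\emph{(Upper bound)} Take an $R$-admissible sequence, and let $\lambda=\log(1/\alpha_n)$. With no attack, the power constraint and Fano's inequality give
\[
I(X;Y\mid M)=I(X;Y)-I(M;Y)\le n(\delta+o(1)).
\]
Choose $m$ with $I_m:=I(X(m);X(m)+G)\le n(\delta+o(1))$. Choose $m'\ne m$ whose probability $\pi$ of correct decoding tends to one. By Jensen's inequality and Lemma~\ref{lem:blind},
\[
I_m=\E\,\jmath\ge-2\log\E\,e^{-\jmath/2}\ge\lambda/8+\tfrac14\log\pi .
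\]
Thus $E(R)\le8\delta\le8\max(1,C)\min(\delta,1)$. This settles the case $\ra\ge1$.

Now let $\ra=\gamma<1$. By~\eqref{eq:a2}, $E(R)\le\gamma^2/2$. For the other bound, the adversary draws $X''$ from the law of $X(m')$ and sends $X''-\E[X(m)\mid V]$. Then $Y=X''+H+G$, with $H$ as in Lemma~\ref{lem:residual}. Since $1/\gamma>1$, identity~\eqref{eq:immse} gives $\E\|H\|^2\le2I_m$. Data processing with the event $\{\hat m=m'\}$ yields
\[
\pi\lambda-\log2\le\D(X''+G\,\|\,X''+H+G)\le\D(G\,\|\,H+G)\le4\gamma I_m .
\]
Hence $E(R)\le4\gamma\delta$.

\emph{(Lower bound: construction)} Put
\[
p=\min(1,\rho,\ra),\qquad\omega=\rho-\frac\delta2,\qquad b=\Big\lfloor\frac n2\min\Big(1,\frac\delta{2p}\Big)\Big\rfloor .
\]
Then $C(\omega)\ge C-\delta/4$. For large $n$, Theorem~\ref{thm:tag} with $d=1$ gives a tag for $2\lceil e^{nR}\rceil$ candidate messages, with $\beta=32\exp(-2^{-64}p^2b)$. Pad $U(m)$ with zeros to length $n$, and let $\mc A_m$ ignore the added coordinates. We have $\|U(m)\|^2\le n\delta/2$. Also $\E\,U(m)=0$, since $U(m)$ is an odd function of $T_1$.

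Draw points $x_m$ independently and uniformly on the sphere $\|x\|^2=n\omega$, and send $X(m)=x_m+U(m)$. The expected power is at most $\rho$ for every choice of points. Define
\[
\mc D_m=\{y:\ \|y\|\le n,\ \ \imath_\omega(x_m;y)\ge n(R+\delta/4),\ \ y-x_m\in\mc A_m\}.
\]
The decoder outputs $m$ if $\mc D_m$ is the only one of these sets that contains $Y$. If there is no such $m$, it rejects. By Lemma~\ref{lem:sphere}(b), for every $y$,
\begin{equation}\label{eq:sparse}
\sum_{m'}\Pr(y\in\mc D_{m'})\le K\sqrt n\,e^{-n\delta/4}.
\end{equation}

\emph{(Lower bound: error probability)} With $x=x_m$ and $U=U(m)$,
\[
\imath_\omega(x;x+U+G)\ge\imath_\omega(x;x+G)-\frac{\|U\|^2}2+\frac{\ip{x+G}U}{1+\omega}-\ip GU .
\]
Averaged over the random points, both inner products have mean zero and variance $O(n)$. So with probability tending to one, the left side is at least $n(R+\delta/2)-o(n)$. The other two conditions for $Y\in\mc D_m$ also hold with probability tending to one. Together with~\eqref{eq:sparse}, this bounds the expected error probability of every message by some $\epsilon_n\to0$.

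\emph{(Lower bound: false authentication)} Let $\kappa$ be the larger of $\sqrt\beta$ and the right side of~\eqref{eq:sparse}. Fix $m$. By~\eqref{eq:tag}, $s_m(V-x_m)\le\kappa$ with probability at least $1-\kappa$. Condition on $x_m$ and on such a $V$, and let $\nu$ be the conditional law of $U(m)+G$. The sets $\mc D_{m'}$ with $m'\ne m$ remain independent, and $\nu(\mc D_{m'}-z)\le\kappa$ for all $z$. Apply Lemma~\ref{lem:regions} with $J=1$ and $r=n$. Averaged over the points, the best attack on $m$ succeeds with probability at most $Kn^2\kappa$.

By Markov's inequality, for some choice of points at least half the candidates have error probability at most $4\epsilon_n$ and false authentication probability at most $4Kn^2\kappa$. Keep these, and let the decoder reject in place of outputting any other candidate. The resulting sequence is $R$-admissible, and
\[
E(R)\ge\min\Big\{\frac\delta4,\ 2^{-66}p^2\min\Big(1,\frac\delta{2p}\Big)\Big\}\ge2^{-67}\,p\min(\delta,p).
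\]
Since $p\ge\min(1,\rho)\,\gamma$, the theorem follows.
\end{IEEEproof}

\end{document}
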